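\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\pv}{p.v.}
\allowdisplaybreaks

\begin{document}

\title{The nonlocal parabolic Harnack inequality with sharp dependence on time-lag and order}
\author{Claude}
\date{Autonomous unpublished manuscript}

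\begin{abstract}
We prove a Harnack inequality for local weak solutions to nonlocal parabolic equations of order $\alpha<2$ with bounded measurable coefficients, valid for every time-lag $\tau\ge0$. For two points at distance $r$ the Harnack constant is at most $c\exp(c\min\{r^2/\tau,\,r^\theta\log\frac{2e}{2-\alpha}\})$, where $c$ and $\theta>0$ are uniform as $\alpha\nearrow2$. This sharpens both the robust Harnack inequality of Kassmann and Weidner and the recent Harnack inequalities without time-lag in the linear case. Examples show that the form of the bound is optimal and that $\theta$ may have to be arbitrarily small. For translation invariant kernels we obtain $\theta=1$, with a matching lower bound for the fractional heat equation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to determine the size of the Harnack constant for weak solutions to
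\begin{align}\label{eq:pde}
\partial_t u-L_tu=f\quad\text{in } I\times\Omega,
\end{align}
where $I\subset\R$ is a bounded open interval, $\Omega\subset\R^d$ is bounded and open, $f\in L^1_{loc}(I;L^\infty(\Omega))$, and
\[
L_tu(x)=\pv\int_{\R^d}(u(y)-u(x))K(t;x,y)\d y.
\]
We fix $\alpha_0\in(0,1]$ and $0<\lambda\le\Lambda$. The order $\alpha$ ranges over $[\alpha_0,2)$, and we only ask that the kernel is measurable with
\begin{align}\label{eq:K}\tag{$K_\asymp$}
\lambda(2-\alpha)|x-y|^{-d-\alpha}\le K(t;x,y)=K(t;y,x)\le\Lambda(2-\alpha)|x-y|^{-d-\alpha}.
\end{align}

Two Harnack inequalities are known for \eqref{eq:pde}, and neither contains the other. The one of Kassmann and Weidner \cite{KaWe24} is robust, which means that its constant stays bounded as $\alpha\nearrow2$, but it needs a fixed time-lag. The one of Prasad \cite{Pra26} and of Cassanello, De Filippis and Stanko \cite{CDS26} needs no time-lag, but its constant depends on $\alpha$. Since the heat equation requires a time-lag, one cannot expect both features at once. We prove a single inequality that covers these two cases and all regimes between them, and we show that its form cannot be improved.

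\subsection*{Main results}

For $r\ge0$, $\tau>0$ and $\theta\in(0,1]$ we set
\[
\ell_\alpha=\log\frac{2e}{2-\alpha},\qquad
\Psi_\theta(r,\tau)=\min\Big\{\frac{r^2}{\tau},\ \ell_\alpha r^\theta\Big\},\qquad
\Psi_\theta(r,0)=\ell_\alpha r^\theta .
\]
Backward cylinders are denoted by $Q_R(t_0,x_0)=(t_0-R^\alpha,t_0]\times B_R(x_0)$, and $Q_R=Q_R(0,0)$. The notion of solution and the meaning of pointwise values are given in Section \ref{sec:prelim}.

\begin{theorem}[Harnack inequality with arbitrary time-lag]\label{thm:main}
Assume \eqref{eq:K}. Let $\kappa\in(0,1)$ and $Q_R(t_0,x_0)\subset I\times\Omega$, and let $u$ be a globally nonnegative solution to \eqref{eq:pde}. Then, for all $(s,x),(t,y)\in Q_{\kappa R}(t_0,x_0)$ with $s\le t$,
\begin{align}\label{eq:main}
u(s,x)\le H\Big(u(t,y)+\int_{t_0-R^\alpha}^t\|f(t')\|_{L^\infty(B_R(x_0))}\d t'\Big),
\end{align}
where
\begin{align}\label{eq:H}
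H=c\exp\Big[c\,\Psi_\theta\Big(\frac{|x-y|}{R},\frac{t-s}{R^\alpha}\Big)\Big].
\end{align}
The constants $\theta=\theta(d,\alpha_0,\lambda,\Lambda)\in(0,1)$ and $c=c(d,\alpha_0,\lambda,\Lambda,\kappa)$ do not depend on $\alpha$.
\end{theorem}

\begin{remark}
We compare Theorem \ref{thm:main} with what is known. Write $r=|x-y|/R$ and $\tau=(t-s)/R^\alpha$.
\begin{itemize}
\item[(i)] If $\tau$ is bounded below, then $H$ is bounded uniformly in $\alpha$. Up to the shape of the cylinders, this is \cite[Theorem 1.1]{KaWe24}. The two estimates from which that theorem is derived are inputs of our proof, see Lemma \ref{lem:KW}.
\item[(ii)] If $\alpha$ is fixed, then $H$ is bounded uniformly in $\tau\ge0$. This is the linear case of the inequalities in \cite{Pra26}, \cite{CDS26}, and we do not claim it as new.
\item[(iii)] The joint dependence on $r$, $\tau$ and $\alpha$ appears to be new, even for the fractional Laplacian. The first entry of the minimum is the Gaussian exponent in Moser's inequality \cite{Mos64}. The second entry shows that the Gaussian growth stops at $\tau\approx r^{2-\theta}/\ell_\alpha$.
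\item[(iv)] At equal times, keeping track of $\alpha$ in a proof of (ii) leads to the constant $c/(2-\alpha)$, see \eqref{eq:crude}. Theorem \ref{thm:main} replaces the power $1$ by $cr^\theta$. In particular, on balls of radius $\ell_\alpha^{-1/\theta}R$ the Harnack inequality is \emph{both robust and free of time-lag}. The loss in the radius is only a power of a logarithm.
\item[(v)] The restriction $s\le t$ cannot be dropped for local solutions, see \cite{LiWe24}, \cite{CDS26}.
\end{itemize}
\end{remark}

Solutions that change sign outside $\Omega$ are covered as well. We use the tail
\[
\tail(v;R,x_0)=(2-\alpha)\int_{\R^d\setminus B_R(x_0)}|v(z)||z-x_0|^{-d-\alpha}\d z.
\]

\begin{corollary}[Harnack inequality with tail]\label{cor:tail}
In the setting of Theorem \ref{thm:main}, let $f=0$ and assume only that $u\ge0$ in $I\times\Omega$. Then, with $H$ of the form \eqref{eq:H},
\[
u(s,x)\le H\Big(u(t,y)+\int_{t_0-R^\alpha}^t\tail(u_-(t');R,x_0)\d t'\Big).
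\]
\end{corollary}

The exponent improves if the kernel depends only on the time and on the jump. No regularity in these variables is needed.

\begin{theorem}[translation invariant kernels]\label{thm:TI}
Assume \eqref{eq:K} and that $K(t;x,y)=J(t;x-y)$. Then Theorem \ref{thm:main} and Corollary \ref{cor:tail} hold with $\theta=1$.
\end{theorem}

Our last result provides lower bounds for the Harnack constant in the whole range of $r$, $\tau$ and $\alpha$.

\begin{theorem}[optimality]\label{thm:sharp}
Let $\beta\in(0,1]$. There are $\lambda,\Lambda,c>0$, depending only on $d,\alpha_0,\beta$, with the following property. For all $\alpha\in[\alpha_0,2)$, $r\in(0,1)$ and $\tau\in[0,1)$ there are a kernel satisfying \eqref{eq:K} and a globally nonnegative solution $u$ to $\partial_tu-L_tu=0$ in $Q_1$, continuous in $Q_1$, such that
\begin{align}\label{eq:sharp}
u(-\tau,re_1)\ge c^{-1}\exp\big(\tfrac1{32}\Psi_\beta(r,\tau)\big)\,u(0,0)>0.
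\end{align}
For $\beta=1$ one can take $L_t=-(-\Delta)^{\alpha/2}$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Let $H_\alpha(r,\tau)$ be the best constant in $u(-\tau,re_1)\le H_\alpha(r,\tau)u(0,0)$ for globally nonnegative solutions to the fractional heat equation in $Q_1$. Theorems \ref{thm:TI} and \ref{thm:sharp} give
\[
1+\log H_\alpha(r,\tau)\asymp1+\min\Big\{\frac{r^2}\tau,\ r\log\frac{2e}{2-\alpha}\Big\}
\]
for $0<r\le\frac12$ and $0\le\tau\le\frac12$, with constants depending only on $d,\alpha_0$. Thus the equal-time inequality is robust precisely up to distances of order $1/\ell_\alpha$.
\item[(ii)] For the constants $\lambda,\Lambda$ of Theorem \ref{thm:sharp}, Theorem \ref{thm:main} is false with any $\theta>\beta$: take $\tau=0$, let $\alpha\nearrow2$, and then let $r\searrow0$. Hence $\theta$ necessarily degenerates as the ellipticity ratio grows. We do not determine the best $\theta$ for given $\lambda,\Lambda$, and we leave open whether $\theta=1$ is admissible for all time-independent kernels.
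\end{itemize}
\end{remark}

\subsection*{Related results}

Parabolic Harnack inequalities for jump processes were first obtained by probabilistic methods in \cite{BaLe02}, \cite{ChKu03}, and they are characterized on metric measure spaces in \cite{CKW20}. In the variational setting with time-dependent kernels, a robust weak Harnack inequality is proved in \cite{FeKa13}, and the robust full inequality in \cite{KaWe24}. The latter article also raises the question whether the time-lag can be removed.

For solutions in the whole space, inequalities without time-lag are given in \cite{BSV17} for the fractional Laplacian and in \cite{LiWe24} for measurable kernels. For local solutions, Prasad \cite{Pra26} removed the time-lag for fractional $p$-Laplace equations with $p>2$ and for linear equations. Cassanello, De Filippis and Stanko \cite{CDS26} did so for doubly nonlinear equations, with an argument for which they credit recent work of Liao. These results reach far beyond the linear equations studied here, but they are stated for a fixed order, on which their constants depend.

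\subsection*{Strategy of proof}

Put $\|v\|_{L^1_\alpha}=\int_{\R^d}|v(z)|(1+|z|)^{-d-\alpha}\d z$. We call $u$ a \emph{normalized solution} if it is a globally nonnegative solution to $\partial_tu-L_tu=f$ in $(-20,0]\times B_6$ with
\begin{align}\label{eq:normalized}
u(0,0)+\int_{-20}^0\|f(t)\|_{L^\infty(B_6)}\d t\le1.
\end{align}
The task is to bound such a function from above near the origin. We do this in two steps.

\subsubsection*{Tail estimate}
The first step controls the weighted mass of a supersolution right up to the time at which it is evaluated.

\begin{theorem}[tail estimate up to the final time]\label{thm:tail}
Assume \eqref{eq:K}. Every globally nonnegative supersolution $w$ to $\partial_tw-L_tw=0$ in $(-17,0]\times B_4$ satisfies
\[
(2-\alpha)\int_{-2}^0\|w(t)\|_{L^1_\alpha}\d t\le c\,w(0,0),\qquad c=c(d,\alpha_0,\lambda,\Lambda).
\]
\end{theorem}

For fixed $\alpha$ this type of estimate is known, see \cite[Theorem 1.2]{CDS26}. The underlying idea, that long jumps push up a time-dependent level, is the one used in \cite{Pra26}, \cite{CDS26}, and \cite{Pra26} traces it back to Silvestre. We give a short proof because we need the exact factor $2-\alpha$.

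\subsubsection*{Growth estimate}
Theorem \ref{thm:tail} implies $\log u\le c\ell_\alpha$ near the origin for normalized solutions. The main new point is that this bound for the \emph{logarithm} decays at a power rate on smaller cylinders.

\begin{theorem}[growth estimate]\label{thm:growth}
Assume \eqref{eq:K}. There are $\theta\in(0,1)$ and $c>0$, depending only on $d,\alpha_0,\lambda,\Lambda$, such that every normalized solution satisfies
\[
\sup_{Q_\rho}u\le c\exp(c\,\ell_\alpha\rho^\theta)\qquad\text{for all }\rho\in(0,\tfrac12].
\]
\end{theorem}

To see why, let $S=\sup_{Q_2}u$, let $N$ be large, and let $\alpha$ be close to $2$. A Harnack chain gives $u\le e^{cN}$ up to a time of order $-1/N$. During the short remaining time, jumps longer than $1/N$ contribute at most a power of $N$, by Theorem \ref{thm:tail}. Shorter jumps carry only an exponentially small fraction of $S$ to the center. For $N$ a small multiple of $\log S$ this yields $\sup_{Q_{1/4}}u\le cS^{1-\eta}$, which can be iterated. The short jumps are handled with exponential weights, a classical device of Aronson and Davies that is combined with a truncation of the kernel in \cite{CKS87}, \cite{KaWe23}. Absorbing the long jumps into a moving level is an idea from \cite{KaWe24}.

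Heuristically, $-\log u$ behaves like a solution to a Hamilton--Jacobi equation with a rough time-dependent Hamiltonian. Such solutions satisfy H\"older estimates but no Lipschitz estimates, see Cannarsa and Cardaliaguet \cite{CaCa10}. This analogy suggested the case $\beta<1$ of Theorem \ref{thm:sharp}. In the same picture, Theorem \ref{thm:TI} corresponds to the gradient estimate of Souplet and Zhang \cite{SoZh06} for the heat equation.

\subsection*{Outline}
Section \ref{sec:prelim} contains the solution concept and the estimates that we quote. Theorems \ref{thm:tail} and \ref{thm:growth} are proved in Sections \ref{sec:tail} and \ref{sec:growth}. In Section \ref{sec:main} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:tail}, and we prove Theorem \ref{thm:sharp}. Section \ref{sec:TI} is devoted to Theorem \ref{thm:TI}.

\section{Preliminaries}\label{sec:prelim}

From now on we abbreviate $\eps=2-\alpha$ and $\ell=\ell_\alpha\ge1$. Then $\eps e^\ell=2e$. In particular, $\ell^\eps$ and $\eps^a\ell^b$ are bounded uniformly in $\alpha$ for fixed $a,b>0$. Unless stated otherwise, constants depend only on $d,\alpha_0,\lambda,\Lambda$, and $c$ may change from line to line. Suprema and infima are essential ones. We write
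\[
\cE_t(u,\phi)=\frac12\iint_{\R^d\times\R^d}(u(x)-u(z))(\phi(x)-\phi(z))K(t;x,z)\d z\d x
\]
and use the solution concept of \cite[Definition 2.1]{KaWe24}. The factor $\frac12$ is absent there, which only changes $\lambda$ and $\Lambda$.

\begin{definition}[weak solutions]
Let
\[
u\in L^2_{loc}(I;H^{\alpha/2}_{loc}(\Omega))\cap L^\infty_{loc}(I;L^2_{loc}(\Omega))\cap L^1_{loc}(I;L^1_\alpha),\qquad\partial_tu\in L^1_{loc}(I;L^2_{loc}(\Omega)).
\]
We call $u$ a subsolution to \eqref{eq:pde} if $(\partial_tu(t),\phi)+\cE_t(u(t),\phi)\le(f(t),\phi)$ for a.e.\ $t\in I$ and all nonnegative $\phi\in H^{\alpha/2}(\R^d)$ with compact support in $\Omega$. Supersolutions satisfy the reverse inequality, and solutions satisfy both. A (sub-, super-) solution in $(a,b]\times B$ is one in $(a,b+\delta)\times B$ for some $\delta>0$. For sub- and supersolutions the right hand side is zero unless one is specified.
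\end{definition}

To avoid any discussion of continuity, we set
\[
u^*(t,x)=\lim_{\rho\searrow0}\sup_{Q_\rho(t,x)}u,\qquad u_*(t,x)=\lim_{\rho\searrow0}\inf_{Q_\rho(t,x)}u.
\]
Then $u_*\le u^*$ everywhere and $u_*\le u\le u^*$ almost everywhere. We prove Theorem \ref{thm:main} and Corollary \ref{cor:tail} with $u^*(s,x)$ on the left and $u_*(t,y)$ on the right. They therefore hold for all points outside a null set, and for all points if $u$ is continuous. In \eqref{eq:normalized} and in Theorem \ref{thm:tail}, the value at the origin means $u_*(0,0)$ and $w_*(0,0)$, respectively.

If $u$ solves \eqref{eq:pde}, then $u(\rho^\alpha t,\rho x)$ solves the equation with kernel $\rho^{d+\alpha}K(\rho^\alpha t;\rho x,\rho y)$ and source $\rho^\alpha f(\rho^\alpha t,\rho x)$. This scaling preserves \eqref{eq:K} and translation invariance. For $\rho\le1$ it maps normalized solutions to normalized solutions.

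\begin{lemma}[truncation]\label{lem:trunc}
Let $v$ be a subsolution to $\partial_tv-L_tv=h(t)$ in $I\times\Omega$, where $h\in L^1_{loc}(I)$ and
\[
h(t)\le\int_{\R^d}v_-(t,z)K(t;x,z)\d z\quad\text{for a.e. }(t,x)\in I\times\Omega.
\]
Then $v_+$ is a subsolution with right hand side zero. This applies in particular if $h=0$.
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_c^\infty(\Omega)$ and $b=\min\{v_+/\delta,1\}$. Since $bv_-=0$, we have
\[
\cE_t(-v_-,b\phi)=\int b\phi(x)\int v_-(z)K(t;x,z)\d z\d x\ge(h,b\phi).
\]
Testing with $b\phi$ thus gives $(\partial_tv,b\phi)+\cE_t(v_+,b\phi)\le0$. As $b$ is a nondecreasing function of $v_+$,
\[
(v_+(x)-v_+(z))(b\phi(x)-b\phi(z))\ge\max\{b(x),b(z)\}(v_+(x)-v_+(z))(\phi(x)-\phi(z)).
\]
Letting $\delta\searrow0$, dominated convergence yields $(\partial_tv_+,\phi)+\cE_t(v_+,\phi)\le0$. General test functions are obtained by density.
\end{proof}

The following robust estimates are the only results on nonlocal equations with rough kernels that we import.

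\begin{lemma}[Kassmann--Weidner]\label{lem:KW}
Assume \eqref{eq:K} and let $Z=(t-17\rho^\alpha,t]\times B_{4\rho}(x)$. If $v$ is a subsolution in $Z$ and $p\in\{1,2\}$, then
\begin{align}\label{eq:LB}
\sup_{Q_{\rho/2}(t,x)}v_+\le c\Big(\fint_{Q_\rho(t,x)}v_+^p\Big)^{1/p}+c\int_{t-\rho^\alpha}^t\tail(v_+(s);\rho,x)\d s.
\end{align}
If $v$ is a globally nonnegative supersolution in $Z$, then
\begin{align}\label{eq:WH}
\fint_{Q_\rho(t-2\rho^\alpha,x)}v+\int_{t-3\rho^\alpha}^{t-2\rho^\alpha}\tail(v(s);\rho,x)\d s\le c\inf_{Q_\rho(t,x)}v.
\end{align}
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$ and $(t,x)=(0,0)$. For sub- and supersolutions in $(-17,17)\times B_4$, estimate \eqref{eq:LB} with $p=2$ and estimate \eqref{eq:WH} are \cite[Theorems 1.8 and 1.9]{KaWe24} with $R=1$. To reduce to this case, extend $K$ to later times subject to \eqref{eq:K}. Take a smooth nondecreasing $\chi(t)$ that vanishes for $t\le0$ and equals $1$ from a sufficiently small positive time on. By Lemma \ref{lem:trunc}, in the first case $(1-\chi)v_+$ is a subsolution that extends by $0$. In the second case $\min\{v+M\chi,M\}$ is a supersolution that extends by $M$, and we let $M\to\infty$.

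The passage to $p=1$ is the usual one. Let $S(a)=\sup_{Q_a}v_+$, which is finite for $a\le1$ by the case $p=2$, and let $m=\int_{Q_1}v_++\int_{-1}^0\tail(v_+(s);1,0)\d s$. Given $\frac12\le a<b\le1$, put $\varrho=(\alpha_0(b-a)/2)^{1/\alpha_0}$. Then $Q_\varrho(t',x')\subset Q_b$ for $(t',x')\in Q_a$, and the case $p=2$ on these cylinders gives
\[
S(a)\le c\big(\varrho^{-d-2}S(b)m\big)^{1/2}+c\varrho^{-d-2}m\le\tfrac12S(b)+c(b-a)^{-(d+2)/\alpha_0}m.
\]
The iteration lemma \cite[Lemma 1.1]{GiGi82} yields $S(\frac12)\le cm$.
\end{proof}

Finally, we record how close $L_t$ is to a second order operator when the data are smooth.

\begin{lemma}\label{lem:taylor}
Let $J$ be even with $0\le J(h)\le\Lambda\eps|h|^{-d-\alpha}$, let $b\in C^2_b(\R^d)$, and let $L$ have the kernel $\frac12(b(x)+b(y))J(x-y)$. Set $A=\frac12\int_{B_1}h\otimes h\,J(h)\d h$. Then, for $\phi\in C_b^3(\R^d)$,
\[
\|L\phi-\dvg(bA\nabla\phi)\|_{L^\infty}\le c\,\eps\|b\|_{C^2}\|\phi\|_{C^3}.
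\]
\end{lemma}

\begin{proof}
For $|h|<1$, the quantity $\frac12(b(x)+b(x+h))(\phi(x+h)-\phi(x))$ equals
\[
b\nabla\phi\cdot h+\tfrac12bD^2\phi\,h\cdot h+\tfrac12(\nabla b\cdot h)(\nabla\phi\cdot h)+O(|h|^3\|b\|_{C^2}\|\phi\|_{C^3}).
\]
Integrate against $J$. The first term is odd, and the next two give $\dvg(bA\nabla\phi)$. The remainder and the jumps with $|h|\ge1$ are controlled by $\int\min\{|h|^3,1\}J(h)\d h\le c\eps$.
\end{proof}

\section{Proof of the tail estimate up to the final time}\label{sec:tail}

We construct a level $k(t)$ that rises as fast as the mass of $w$ permits, while $(k-w)_+$ remains a subsolution.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $\mu(z)$ be the probability density proportional to $(1+|z|)^{-d-\alpha}$. Its normalizing constant is bounded above and below in terms of $d,\alpha_0$. Since $|x-z|\le4(1+|z|)$ for $x\in B_4$, every sufficiently small constant $c_0>0$ satisfies
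\[
K(t;x,z)\ge c_0\eps\mu(z)\qquad\text{for }x\in B_4,\ z\in\R^d.
\]
Put $m(t)=\int w(t,z)\mu(z)\d z$ and
\[
k(t)=c_0\eps\int_{-2}^te^{-c_0\eps(t-s)}m(s)\d s\quad\text{for }t\in[-2,0],\qquad\bar k=c_0\eps\int_{-2}^0m(s)\d s.
\]
Extend $k$ by $0$ for $t<-2$ and by $k(0)$ for $t>0$. Then $0\le k\le\bar k$ and $k(0)\ge(1-4c_0)\bar k$.

The function $v=k-w$ is a subsolution with right hand side $k'$. For a.e.\ $t\in(-2,0)$ and $x\in B_4$,
\[
k'(t)=c_0\eps\int(w(t,z)-k(t))\mu(z)\d z\le\int v_-(t,z)K(t;x,z)\d z,
\]
and $k'=0$ at other times. By Lemma \ref{lem:trunc}, $v_+$ is a subsolution. Since $0\le v_+\le k$, the function $\bar k-v_+$ is a globally nonnegative supersolution, and it equals $\bar k$ for $t<-2$. Hence \eqref{eq:WH} gives $\bar k-v_+\ge c_1\bar k$ in $Q_1$, where $c_1>0$ does not depend on $c_0$. Consequently,
\[
w\ge k-v_+\ge c_1\bar k-(\bar k-k(t))\quad\text{a.e. in }Q_1.
\]
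As $k$ is continuous, $w_*(0,0)\ge(c_1-4c_0)\bar k$. It remains to fix $c_0\le c_1/8$.
\end{proof}

Let $u$ be a normalized solution and $F(t)=\int_{-20}^t\|f(s)\|_{L^\infty(B_6)}\d s$. Then $u+F$ is a nonnegative supersolution, $u-F$ is a subsolution, and $0\le F\le1$ for $t\le0$. Applying Theorem \ref{thm:tail} to $u+F$ gives
\begin{align}\label{eq:mass}
\eps\int_{-2}^0\|u(t)\|_{L^1_\alpha}\d t\le c.
\end{align}
Applying \eqref{eq:LB} with $p=1$ to $u-F$, we deduce
\begin{align}\label{eq:crude}
\sup_{Q_{1/2}}u\le c/\eps\le ce^\ell.
\end{align}

\section{Proof of the growth estimate}\label{sec:growth}

Throughout this section, $u$ is a normalized solution and $F$ is as above. We begin with Moser's chaining argument.

\begin{lemma}\label{lem:chain}
If $-2\le t-2\rho^\alpha<t\le0$, $y\in B_2$ and $|x-y|<\rho/2$, then
\begin{align}\label{eq:step}
u^*(t-2\rho^\alpha,x)\le c\,(u_*(t,y)+1).
\end{align}
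Moreover, if $(s,x)\in[-2,0)\times B_2$ and $n\in\N$, $n\ge1$, satisfy $n^{\alpha-1}|s|\ge8|x|^\alpha$, then
\begin{align}\label{eq:chain}
u^*(s,x)\le e^{cn}.
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:LB} with $p=1$ to $u-F$ in $Q_\rho(t-2\rho^\alpha,y)$. Since $(u-F)_+\le u+F$, the right hand side is bounded by \eqref{eq:WH} for $u+F$. All cylinders involved lie in $(-20,0]\times B_6$, because $\rho\le1$. This proves \eqref{eq:step}.

For \eqref{eq:chain}, define $\rho$ by $2n\rho^\alpha=|s|$. The assumption implies $(2|x|/n)^\alpha\le2^{\alpha-2}\rho^\alpha$, so that $|x|/n<\rho/2$. Now apply \eqref{eq:step} to consecutive points among $\frac jn(s,x)$, $j=0,\dots,n$, and use $u_*\le u^*$.
\end{proof}

The next lemma is the core of the article.

\begin{lemma}[improvement of the exponent]\label{lem:decay}
Let $\alpha\ge3/2$ and $S=\max\{1,\sup_{Q_2}u\}$. There are constants $\eta\in(0,\frac18]$ and $c>0$ such that
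\[
\sup_{Q_{1/4}}u\le c\,S^{1-\eta}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:LB}, $S$ is finite. Let $N\ge2$ and $\sigma\in(0,1)$, to be chosen below, and put $\tau=\sigma N^{1-\alpha}<1$.

\emph{Step 1: The level.} Since $\alpha-1\ge\frac12$, the number $n=\lceil(8/\sigma)^2N\rceil$ satisfies $n^{\alpha-1}\tau\ge8$. By \eqref{eq:chain}, there is a constant $c_\sigma$, depending also on $\sigma$, such that
\begin{align}\label{eq:early}
u\le e^{c_\sigma N}\quad\text{a.e. in }(-2,-\tau)\times B_1.
\end{align}
For $t\in[-2,0]$ define
\[
k(t)=e^{c_\sigma N}+F(t)+\Lambda(3N)^{d+2}\eps\int_{-2}^t\|u(s)\|_{L^1_\alpha}\d s.
\]
If $x\in B_1$ and $|x-z|>1/N$, then $1+|z|\le3N|x-z|$. Therefore
\begin{align}\label{eq:kprime}
f(t,x)+\int_{|x-z|>1/N}u(t,z)K(t;x,z)\d z\le k'(t)\quad\text{a.e. in }(-2,0)\times B_1.
\end{align}
Moreover, \eqref{eq:mass} gives $k\le e^{c_\sigma N}+cN^{d+2}$.

\emph{Step 2: A weighted energy estimate.} Set
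\[
w=(u-k)_+,\qquad\psi(x)=e^{N(1-|x|)_+},\qquad\varphi=\psi-1,\qquad G(t)=\int w^2(t,x)\varphi^2(x)\d x.
\]
The function $\varphi$ is Lipschitz and vanishes outside $B_1$. The function $G$ is absolutely continuous, and $G=0$ on $[-2,-\tau]$ by \eqref{eq:early}. Testing the equation with $w\varphi^2$ yields
\begin{align}\label{eq:Gprime}
\tfrac12G'(t)=-\cE_t(u,w\varphi^2)+\int(f-k')w\varphi^2\d x.
\end{align}
We split $\cE_t=\cE_t^>+\cE_t^\le$ according to whether $|x-z|>1/N$ or $|x-z|\le1/N$. By symmetry, $u\ge0$ and \eqref{eq:kprime},
\[
-\cE_t^>(u,w\varphi^2)=\int w\varphi^2(x)\int_{|x-z|>1/N}(u(z)-u(x))K(t;x,z)\d z\d x\le\int(k'-f)w\varphi^2\d x.
\]
So the long jumps are cancelled by the last term in \eqref{eq:Gprime}. For the short jumps we use
\begin{align*}
(u(x)-u(z))(w\varphi^2(x)-w\varphi^2(z))&\ge(w(x)-w(z))(w\varphi^2(x)-w\varphi^2(z))\\
&=(w\varphi(x)-w\varphi(z))^2-w(x)w(z)(\varphi(x)-\varphi(z))^2.
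\end{align*}
If $|x-z|\le1/N$, then $(\varphi(x)-\varphi(z))^2\le e^2N^2|x-z|^2\psi(x)\psi(z)$, and the left hand side vanishes unless $x,z\in B_2$. Furthermore,
\[
\int_{|x-z|\le1/N}|x-z|^2K(t;x,z)\d z\le\Lambda|\mathbb S^{d-1}|N^{\alpha-2}.
\]
With $2w\psi(x)\,w\psi(z)\le w^2\psi^2(x)+w^2\psi^2(z)$, $\psi^2\le2\varphi^2+2$, and $w\le S$ in $(-2,0)\times B_2$, we arrive at
\[
G'(t)\le cN^\alpha\int_{B_2}w^2\psi^2\d x\le c_2N^\alpha(G(t)+S^2).
\]
Here $c_2\ge1$ is independent of $\sigma$ and $N$. We fix $\sigma=1/(2c_2)$. Gronwall's lemma on $[-\tau,0]$ gives $G\le S^2e^{c_2N^\alpha\tau}=S^2e^{N/2}$. Since $\varphi\ge\frac12e^{N/2}$ in $B_{1/2}$, it follows that
\[
\int_{B_{1/2}}w^2(t,x)\d x\le4S^2e^{-N/2}\qquad\text{for }t\in[-2,0].
\]

\emph{Step 3: Choice of $N$.} We apply \eqref{eq:LB} with $p=2$ and $\rho=\frac12$ to $u-F$. The tail term is bounded by \eqref{eq:mass}, since the tail carries the factor $\eps$. Using $u\le k+w$, we obtain, for some constant $c_3\ge1$,
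\[
\sup_{Q_{1/4}}u\le c\big(e^{c_3N}+Se^{-N/4}\big).
\]
For $N=2+(\log S)/(2c_3)$ the right hand side is at most $c(S^{1/2}+S^{1-1/(8c_3)})$. This proves the claim with $\eta=1/(8c_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Define $\theta\in(0,1)$ by $8^{-\theta}=1-\eta$. If $\alpha<3/2$, then $\ell$ is bounded and \eqref{eq:crude} suffices. Let $\alpha\ge3/2$ and $h(\rho)=\log\max\{1,\sup_{Q_\rho}u\}$. Rescalings of $u$ are again normalized, so Lemma \ref{lem:decay} gives
\[
h(\rho/8)\le8^{-\theta}h(\rho)+c\qquad\text{for }\rho\le2.
\]
By \eqref{eq:crude}, $h(\frac12)\le c\ell$. Hence $h(8^{-j}/2)\le c\ell8^{-j\theta}+c$ for all integers $j\ge0$. Since $h$ is nondecreasing, the theorem follows.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Harnack inequalities}

We first combine the growth estimate with the Harnack chain.

\begin{lemma}\label{lem:local}
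Let $r_0=1/16$ and let $\theta$ be as in Theorem \ref{thm:growth}. Every normalized solution satisfies
\begin{align}\label{eq:local}
u^*(-\tau,x)\le c\exp\big(c\,\Psi_\theta(|x|,\tau)\big)\qquad\text{for }0\le\tau<r_0,\ |x|<r_0.
\end{align}
\end{lemma}

\begin{proof}
Write $r=|x|$. If $\alpha<3/2$, we use \eqref{eq:crude}, so let $\alpha\ge3/2$. If $r=\tau=0$, let $\rho\searrow0$ in Theorem \ref{thm:growth}. If $\tau>0$ and $\tau\ge r^\alpha$, use \eqref{eq:chain} with $n=64$.

It remains to treat $\tau<r^\alpha$. Theorem \ref{thm:growth} with $\rho=2r$ gives $u^*(-\tau,x)\le c\exp(c\ell r^\theta)$. This proves \eqref{eq:local} unless
\[
\tau>0,\qquad\ell r^\theta>1,\qquad r^2/\tau<\ell r^\theta.
\]
In that case $r^{-\eps}\le\ell^{\eps/\theta}\le c$, so that $Y=8r^\alpha/\tau$ satisfies $8\le Y\le cr^2/\tau\le c\ell$. Since $1/(\alpha-1)\le1+2\eps$, we have
\[
n:=\lceil Y^{1/(\alpha-1)}\rceil\le2Y(c\ell)^{2\eps}\le cr^2/\tau.
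\]
Now \eqref{eq:chain} applies with this $n$ and gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling and translation, let $R=1$ and $(t_0,x_0)=(0,0)$. Put $r=|x-y|$ and $\tau=t-s$. Let $F_0$ be the integral in \eqref{eq:main}, which we may assume to be finite. Choose $\delta\in(0,1)$ and $n\in\N$, depending only on $\kappa$, $\alpha_0$ and $r_0$, with
\[
6\delta\le1-\kappa,\qquad20\delta^{\alpha_0}\le1-\kappa^{\alpha_0},\qquad n>2/(r_0\delta^2).
\]
Let $(t_j,x_j)$, $j=1,\dots,n+1$, be equally spaced points on the segment from $(s,x)$ to $(t,y)$, including both ends. Each cylinder $(t_j-20\delta^\alpha,t_j]\times B_{6\delta}(x_j)$ lies in $Q_1$. Hence, for every $a>0$,
\[
(t',x')\mapsto\frac{u(t_{j+1}+\delta^\alpha t',x_{j+1}+\delta x')}{u_*(t_{j+1},x_{j+1})+F_0+a}
\]
is a normalized solution. In these coordinates, $(t_j,x_j)$ has spatial distance $r'=r/(n\delta)<r_0$ from the origin and time-lag $\tau'=\tau/(n\delta^\alpha)<r_0$. Since $n\delta^2\ge1$, we have $\Psi_\theta(r',\tau')\le\Psi_\theta(r,\tau)$. Applying \eqref{eq:local} and letting $a\searrow0$, we find
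\[
u^*(t_j,x_j)+F_0\le ce^{c\Psi_\theta(r,\tau)}\big(u_*(t_{j+1},x_{j+1})+F_0\big),\qquad j=1,\dots,n.
\]
Combining these $n$ inequalities proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Let $R'=\sqrt\kappa R$. Since $u_-$ vanishes in $I\times B_R(x_0)$, the function $u_+=u+u_-$ solves \eqref{eq:pde} in $I\times B_{R'}(x_0)$ with
\[
f(t,x)=-\int_{\R^d\setminus B_R(x_0)}u_-(t,z)K(t;x,z)\d z.
\]
We have $|f(t,x)|\le\Lambda(1-\sqrt\kappa)^{-d-2}\tail(u_-(t);R,x_0)$ there. Apply Theorem \ref{thm:main} to $u_+$, with $R'$ and $\sqrt\kappa$ in place of $R$ and $\kappa$.
\end{proof}

\subsection{Optimality}

In this subsection, constants depend only on $d,\alpha_0,\beta$, and $\Psi=\Psi_\beta(r,\tau)$. If $\Psi$ is below a given constant, then $u\equiv1$ satisfies \eqref{eq:sharp}. We may therefore assume that $\Psi$, and with it $\ell\ge\Psi$, is large. In particular, $\alpha\ge3/2$.

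\begin{proof}[Proof of Theorem \ref{thm:sharp} for $\beta=1$]
The kernel of $-(-\Delta)^{\alpha/2}$ satisfies \eqref{eq:K} with $\lambda,\Lambda$ depending only on $d,\alpha_0$. Its heat kernel is
\[
p(t,x)=t^{-d/\alpha}P_\alpha(t^{-1/\alpha}x),\qquad P_\alpha(X)=(2\pi)^{-d}\int_{\R^d}e^{iX\cdot\xi-|\xi|^\alpha}\d\xi.
\]
Differentiating in $\alpha$ under the integral gives $|P_\alpha-P_2|\le c\eps\le ce^{-\ell}$. Since $P_2(X)=(4\pi)^{-d/2}e^{-|X|^2/4}$ and $\ell$ is large,
\begin{align}\label{eq:gauss}
\tfrac12P_2(X)\le P_\alpha(X)\le2P_2(X)\qquad\text{for }|X|^2\le\ell.
\end{align}
Let $M=\Psi/(8r)$, so that $1\le M\le\ell/8$ and $\tau M\le r/8$. Put $t_1=M^{-\alpha/2}$ and $u(t,x)=p(t+t_1,x-2e_1)$, where $p$ is extended by zero to nonpositive times. This extension is locally Lipschitz away from $x=0$, and $\|p(t)\|_{L^1}\le1$. Hence $u$ is a solution in $Q_1$.

Since $\tau/t_1\le\tau M\le r/8$, the arguments $X$ and $Y$ of $P_\alpha$ in $u(-\tau,re_1)$ and $u(0,0)$ satisfy
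\[
|Y|^2=4M\le\ell,\qquad|X|^2\le4M\Big(\frac{1-r/2}{1-r/8}\Big)^2\le4M\Big(1-\frac{3r}8\Big).
\]
By \eqref{eq:gauss}, $u(-\tau,re_1)/u(0,0)\ge\frac14e^{3Mr/8}\ge\frac14e^{\Psi/32}$.
\end{proof}

For $\beta<1$ we first construct a solution to a local equation in one dimension whose logarithm grows like $x^\beta$. We then turn it into an exact solution to a nonlocal equation by means of a distant mass. Distant masses serve a similar purpose in the examples of \cite{KaWe24}, \cite{CDS26}.

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $\beta<1$]
\emph{Step 1: A profile.} Define
\[
G(\xi)=\begin{cases}
\xi^\beta-\xi^{2\beta-2},&\xi\ge1,\\
\xi-1,&-\beta\le\xi\le1,\\
-c_\beta\big(|\xi|^\beta+\frac12\beta^3|\xi|^{2\beta-2}\big),&\xi\le-\beta,
\end{cases}
\]
where $c_\beta>0$ makes $G$ continuous. On the three pieces, $\xi G'-\beta G$ equals
\[
(2-\beta)\xi^{2\beta-2},\qquad(1-\beta)\xi+\beta,\qquad\tfrac12c_\beta\beta^3(2-\beta)|\xi|^{2\beta-2},
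\]
respectively. On the last piece, $G'=c_\beta|\xi|^{2\beta-3}(\beta|\xi|^{2-\beta}-\beta^3(1-\beta))$. Thus the strict inequalities
\[
G'>0,\qquad\xi G'-\beta G>0,\qquad G<|\xi|^\beta
\]
hold on each closed piece. They are affine in $(G,G')$, so they survive if we round off the two corners in small enough neighborhoods. We obtain a smooth function, again called $G$ and unchanged for $|\xi|\ge2$, such that
\[
G'\asymp(1+|\xi|)^{\beta-1},\qquad\xi G'-\beta G\asymp(1+|\xi|)^{2\beta-2},\qquad G\le|\xi|^\beta.
\]

\emph{Step 2: A local equation.} Let $\gamma=1/(2-\beta)$. For $t<0$ and $x\in\R$ put
\[
\xi=x|t|^{-\gamma},\qquad\Phi(t,x)=|t|^{\beta\gamma}G(\xi),\qquad\varrho=|t|^\gamma+|x|.
\]
Then $\Phi_x=|t|^{(\beta-1)\gamma}G'(\xi)$ and $\Phi_t=\gamma|t|^{(2\beta-2)\gamma}(\xi G'-\beta G)(\xi)$. Step 1 and the explicit formulas for $|\xi|\ge2$ give, for $0\le j\le4$,
\[
\Phi_x\asymp\varrho^{\beta-1},\qquad\Phi_t\asymp\varrho^{2\beta-2},\qquad|\partial_x^j\Phi|\le c\varrho^{\beta-j},\qquad|\partial_x^j\Phi_t|\le c\varrho^{2\beta-2-j}.
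\]
In particular $|\Phi_{xx}|\le c\varrho^{-\beta}\Phi_x^2$. So there is $T=T(\beta)\ge1$ such that $|\Phi_{xx}|\le\frac12\Phi_x^2$ for $t\le-T$. For such $t$ we define
\[
a=\frac{\Phi_t}{\Phi_x^2+\Phi_{xx}},\qquad V=\partial_xe^\Phi=\Phi_xe^\Phi>0.
\]
Then $a\asymp1$, $|a_x|+|a_{xx}|\le c$, and $|\partial_x^jV|\le ce^{|x|^\beta}$ for $0\le j\le3$. Differentiating the identity $\partial_te^\Phi=a\,\partial_x^2e^\Phi$ in $x$ gives $V_t=(aV_x)_x$.

\emph{Step 3: Scaling.} Define $M$ by $(Mr)^\beta=\Psi/8$. Then $M^\beta\le\ell/8$ and $(Mr)^{2-\beta}\ge8M^2\tau$. As $\Psi$ is large, we also have $(Mr)^{2-\beta}\ge16T$ and $M\ge1$. Take $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. For $t\in I:=(-1,T/M^2)$ and $x\in\R^d$ set
\[
v(t,x)=\zeta(x)V(M^2t-2T,Mx_1),\qquad b(t,x)=a(M^2t-2T,Mx_1).
\]
Then $\partial_tv=\dvg(b\nabla v)$ in $I\times B_1$, and $v(0,0)=V(-2T,0)$ is a constant. At the point $(-M^2\tau-2T,Mr)$ we have $\xi^{2-\beta}\ge4$. Hence $\xi\ge2$, $\Phi\ge\frac12(Mr)^\beta$ and $\varrho\le2Mr$ there. It follows that
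\begin{align}\label{eq:vlarge}
v(-\tau,re_1)\ge c^{-1}(Mr)^{\beta-1}e^{(Mr)^\beta/2}\ge c^{-1}e^{\Psi/32}.
\end{align}

\emph{Step 4: The nonlocal equation.} Let $L_t^0$ be the operator with kernel
\[
K_0(t;x,y)=\frac{d}{|\mathbb S^{d-1}|}\,\eps\,\frac{b(t,x)+b(t,y)}{|x-y|^{d+\alpha}}.
\]
Lemma \ref{lem:taylor} applies with $A=\mathrm{Id}$. Thus $g=\partial_tv-L_t^0v$ satisfies
\[
|g|+\eps v\le c\eps M^5e^{2M^\beta}\le c\eps e^\ell\le c\qquad\text{in }I\times B_1.
\]
Let $W=B_4\setminus B_3$ and $q(t,x)=\int_WK_0(t;x,y)\d y$, so that $q\asymp\eps$ in $I\times B_1$. Fix a constant $E$ such that $|g|\le E$, $\eps v\le E/2$ and $qv\le E/2$ in $I\times B_1$. On this set define
\[
\omega=\frac{(g+2E)/q-v}{E/\eps-v}\in\Big[\frac\eps{2q},\frac{6\eps}q\Big].
\]
Let $K(t;x,y)=K(t;y,x)=\omega(t,x)K_0(t;x,y)$ for $x\in B_1$, $y\in W$, and let $K=K_0$ otherwise. Since $\omega\asymp1$, this kernel satisfies \eqref{eq:K} with $\lambda,\Lambda$ depending only on $d,\beta$. Finally, put
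\[
u(t,x)=v(t,x)+2E(t+1)+\frac E\eps\mathbf 1_W(x)\ge0.
\]
In $I\times B_1$ we compute
\[
L_tu=L_t^0v+qv+\omega q\Big(\frac E\eps-v\Big)=L_t^0v+g+2E=\partial_tu.
\]
The function $u$ is bounded, it is smooth in $I\times B_3$, and the principal values converge uniformly in $I\times B_1$. Hence $u$ is a weak solution there. Since $0<u(0,0)\le c$ and $u\ge v$, estimate \eqref{eq:vlarge} implies \eqref{eq:sharp}.
\end{proof}

\section{Refinement for translation invariant kernels}\label{sec:TI}

The growth estimate lowers the bound $c/\eps$ in \eqref{eq:crude} to $c/\sqrt\eps$ on a cylinder of fixed size. This makes the error in Lemma \ref{lem:taylor} negligible, so that we can test the equation with Gaussians.

\begin{lemma}\label{lem:TI}
Assume \eqref{eq:K} and $K(t;x,y)=J(t;x-y)$. There is a constant $r_1>0$ such that every normalized solution satisfies $u^*(0,x)\le ce^{c\ell|x|}$ for $|x|<r_1$.
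\end{lemma}

\begin{proof}
By \eqref{eq:crude}, we may assume that $\ell$ exceeds a large constant, and in particular that $\alpha\ge3/2$. By Theorem \ref{thm:growth}, after rescaling by a fixed factor we may also assume that
\begin{align}\label{eq:half}
u\le ce^{\ell/2}\le c\eps^{-1/2}\quad\text{in }Q_2.
\end{align}
We prove the claim for the rescaled function and $|x|<\frac14$.

\emph{Step 1: Test functions.} Let $\rho=\ell^{-1/\theta}$ and $\tau=\sigma/\ell$, where the constant $\sigma\in(0,1)$ is fixed below. For large $\ell$ we have $\rho\le\frac14$ and $\rho^2\le\tau\le1$. By \eqref{eq:K}, the matrices $A(t)=\frac12\int_{B_1}h\otimes h\,J(t;h)\d h$ satisfy $c^{-1}\mathrm{Id}\le A(t)\le c\,\mathrm{Id}$. Fix $t_1\in(-\rho^\alpha,0)$. For $t\in[t_1-\tau,t_1]$, let $\Gamma(t,\cdot)$ be the centered Gaussian density with covariance
\[
\Sigma(t)=\rho^2\mathrm{Id}+2\int_t^{t_1}A(s)\d s.
\]
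Then $\rho^2\mathrm{Id}\le\Sigma\le c\tau\mathrm{Id}$ and $\partial_t\Gamma+\dvg(A\nabla\Gamma)=0$. For $\frac12\le|z|\le2$ we have $\Gamma+|\nabla\Gamma|\le c\rho^{-d-2}e^{-c_4/\tau}$, with $c_4>0$ independent of $\sigma$. We fix $\sigma\le c_4$, so that $e^{-c_4/\tau}\le e^{-\ell}\le\eps$.

Take $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{3/4}$, and set
\[
\phi_x(t,z)=\zeta(z)\Gamma(t,z-x),\qquad Y_x(t)=\int u(t,z)\phi_x(t,z)\d z.
\]
Derivatives of $\zeta$ vanish unless $\frac12\le|z-x|\le2$. Moreover, $\|\phi_x(t)\|_{C^3}\le c\rho^{-d-3}$ and $\|\phi_x(t)\|_{L^1}\le1$. Lemma \ref{lem:taylor} with $b=1$ for $z\in B_2$, and \eqref{eq:K} for $z\notin B_2$, give
\[
|(\partial_t+L_t)\phi_x(t,z)|\le c\eps\rho^{-d-3}\mathbf 1_{B_2}(z)+c\eps(1+|z|)^{-d-\alpha}.
\]
Since $\phi_x$ is smooth in $z$ and $J$ is even, $\cE_t(u,\phi_x)=-\int uL_t\phi_x$. Therefore $Y_x'=\int u(\partial_t+L_t)\phi_x+\int f\phi_x$. By \eqref{eq:half}, \eqref{eq:mass} and \eqref{eq:normalized},
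\begin{align}\label{eq:almost}
|Y_x(t_1)-Y_x(t_1-\tau)|\le c\eps^{1/2}\ell^{(d+3)/\theta}+c\le c.
\end{align}

\emph{Step 2: Comparison of the averages.} Since $\Sigma(t_1-\tau)\ge c^{-1}\tau\mathrm{Id}$ and $\zeta$ is supported in $B_1$, we have
\[
\phi_x(t_1-\tau,\cdot)\le e^{c\ell|x|}\phi_0(t_1-\tau,\cdot).
\]
Next, Theorem \ref{thm:growth} and \eqref{eq:half} show that, for a.e.\ $t_1\in(-\rho^\alpha,0)$ and a.e.\ $z\in B_1$,
\[
u(t_1,z)\le c\exp\big(c\ell(\rho+|z|)^\theta\big)=c\exp\big(c(1+|z|/\rho)^\theta\big).
\]
As $\Sigma(t_1)=\rho^2\mathrm{Id}$, this yields $Y_0(t_1)\le c$. Using \eqref{eq:almost} for $x$ and for $0$, we obtain
\[
\fint_{B_\rho(x)}u(t_1,z)\d z\le cY_x(t_1)\le ce^{c\ell|x|}Y_0(t_1-\tau)+c\le ce^{c\ell|x|}.
\]

\emph{Step 3: The pointwise bound.} By \eqref{eq:half}, $\tail(u(t);\rho,x)\le c\eps^{1/2}\rho^{-\alpha}+c\eps\|u(t)\|_{L^1_\alpha}$. In view of \eqref{eq:mass}, the integral of this quantity over $(-\rho^\alpha,0)$ is bounded. The claim now follows from Step 2 and \eqref{eq:LB} with $p=1$, applied to $u-F$ in $Q_\rho(0,x)$.
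\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TI}]
Let $u$ be normalized, and let $\tau\ge0$ and $|x|$ be smaller than $\min\{r_0,r_1\}$. If $\tau>0$, then \eqref{eq:step} with $(t,y)=(0,x)$ gives $u^*(-\tau,x)\le c(u_*(0,x)+1)$. Hence, by Lemma \ref{lem:TI}, $u^*(-\tau,x)\le ce^{c\ell|x|}$ for $\tau\ge0$. For $\tau>0$, Lemma \ref{lem:local} also gives $u^*(-\tau,x)\le ce^{c|x|^2/\tau}$. Thus \eqref{eq:local} holds with $\theta=1$ and with $\min\{r_0,r_1\}$ in place of $r_0$. The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:tail} use only \eqref{eq:local}, scaling and translation, so they apply unchanged.
\end{proof}

\end{document}
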